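\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introA}{Theorem \ref{thm:simples}}
\newtheorem*{introB}{Theorem \ref{thm:projectives}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{{\rm id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\Coh}{{\rm Coh}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\ot}{\otimes}
\newcommand{\C}{{\mathscr C}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title[Simple and projective biequivariant sheaves]{On simple and projective
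objects over finite group scheme-theoretical categories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\M$ be an indecomposable exact module category over a finite group
scheme-theoretical category. Gelaki and Sanmarco described the simple objects
of $\M$, and their projective covers, by means of double cosets and their
stabilizers. We give a short proof of this description, based on Nakayama's
lemma and a dimension count. It needs neither descent theory nor Hopf-Galois
theory, and it determines the equivariant structure of a projective cover from
a single fiber. The proof also works for a nontrivial associator.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives an elementary proof of the main result of Gelaki and Sanmarco
\cite[Theorems 5.3 and 5.5]{GS1}, which describes the simple and projective
objects in module categories over finite group scheme-theoretical categories.
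The ground field $k$ is algebraically closed, of any characteristic, and every
scheme other than $\Gm$ is finite over $k$.

For a group-theoretical fusion category, Ostrik \cite{O} labeled the simple
objects of a module category by a double coset together with an irreducible
projective representation of its stabilizer. Gelaki \cite{G} replaced the
finite group by a finite group scheme $G$. He attached a finite tensor category
$\C(G,H,\psi)$ to each closed subgroup scheme $H\subset G$ with a normalized
cocycle $\psi\in Z^2(H,\Gm)$, and showed that its indecomposable exact module
categories come from a second such pair $(K,\eta)$. The abelian category that
corresponds to $(K,\eta)$ in \cite{GS1} is
$$\M:=\Coh^{(H\times K,\psi^{-1}\times\eta)}(G),$$
the category of twisted equivariant sheaves for the action
$x\cdot(a,b)=a^{-1}xb$. The theorems below are statements about this category.

The closed points of $Y:=G/(H\times K)$ correspond to the double cosets
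$Z=HgK$, $g\in G(k)$, viewed as closed subschemes of $G$. Choose any
representative $g$ for each $Z$, and set
\begin{equation}\label{eq:xi}
L^g:=H\cap gKg^{-1},\qquad
\xi_g(\ell,\ell'):=\psi(\ell,\ell')^{-1}\eta(g^{-1}\ell g,g^{-1}\ell'g).
\end{equation}
Write $\M_Z$ for the full subcategory of objects killed by the ideal of $Z$,
and $\overline{\M_Z}$ for that of objects with all composition factors in
$\M_Z$.

\begin{introA}
Induction is an equivalence
$\mathbf{Ind}_Z:\Rep_k(L^g,\xi_g^{-1})\to\M_Z$. The objects
$\mathbf{Ind}_Z(V)$, with $Z\in Y(k)$ and $V$ simple, list the simples of $\M$
without repetition, and $\M=\bigoplus_{Z\in Y(k)}\overline{\M_Z}$.
\end{introA}

\begin{introB}
The functor $\mathbf{Ind}_Z$ is isomorphic to a functor of the form
$\mathbf{F}_Z:V\mapsto\O(Z)\ot V$. If $V$ is simple with projective cover
$P(V)$, then
$$P_\M(\mathbf{F}_Z(V))\cong\O(G^\circ)\ot\O(Z(k))\ot P(V).$$
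Here the right hand side carries the equivariant structure, unique up to
isomorphism, whose fiber at $g$ is the representation $P(V)$.
\end{introB}

One assertion of \cite{GS1} has to be amended. In \cite[Theorem 5.5(2)]{GS1}
the last equivariant structure is given by a formula $R^g_V$, which does not
define such a structure in general (Example \ref{ex:formula}). We prove the
existence and uniqueness statement above in its place.

In \cite{GS1} the equivalences are obtained by identifying $Z$ with
$L^g\backslash(H\times K)$, passing through an auxiliary category of sheaves on
$H\times K$, descending along the quotient map, and using that this map is a
cleft Hopf-Galois extension. The closest later work is the September 2026
version of the sequel \cite{GS2}, which allows an associator and replaces the
treatment of projectives in \cite{GS1}. There the equivalence comes from
twisted descent. The projective covers come from realizing $\overline{\M_Z}$ as
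modules over the dual algebra of a coring, identifying the quotient algebra
that corresponds to $\M_Z$, and lifting idempotents.

Our proof uses none of these constructions. After recalling definitions in
\S\ref{sec:prelim}, we consider in \S\ref{sec:orbits} an orbit $Z$ of a finite
group scheme $B$, defined as the image of the orbit map, so that
$\O(Z)\subset\O(B)$. Whatever the twist, an equivariant sheaf on $Z$ becomes
free over $\O(B)$ by the very definition of equivariance. A minimal system of
generators can therefore satisfy no relation over $\O(Z)$
(Lemma \ref{lem:free}). Once this is known, isomorphisms can be checked on
fibers, and both equivalences follow in a few lines. In \S\ref{sec:modcat} we
deduce the two theorems; a projective cover is locally free, so it too is read
off from its fiber. Finally, \S\ref{sec:omega} explains the two changes needed
for the setting of \cite{GS2}. We use no result of \cite{GS1,GS2}, only
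textbook facts on finite dimensional algebras.

Several of the ideas have a history. For a trivial cocycle, Theorem
\ref{thm:first} is the imprimitivity theorem \cite{CPS,KN,T}, and the passage
from flatness to an equivalence is Takeuchi's argument \cite{T}. Freeness, the
equivalence and the normal basis property are proved together for coideal
subalgebras by Skryabin \cite[Theorem 6.1]{S2}, following Masuoka \cite{Ma}. The
idea of proving freeness directly from the relations among generators is also in
\cite{S2}, where the commutative case is handled by Fitting ideals. Our proof of
Lemma \ref{lem:free} is a special case of the known descent of flatness along an
injective map out of an Artinian ring \cite{St}. Reduction modulo the ideal of
$Z$ also underlies the construction of projectives in \cite{GS2}, and a fiber
criterion for projectivity on varieties appears in \cite[Theorem 3.6]{S1}. Our
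contribution is the observation that the elementary forms of these arguments are
insensitive to twisting and suffice for the whole theorem.

\section{Preliminaries}\label{sec:prelim}
Unadorned tensor products are over $k$, and all modules and comodules are
finite dimensional. An identity written on points is meant as an identity of
morphisms of schemes or of sheaves, not only at closed points.

\subsection{Sheaves on finite schemes}\label{sec:sheaves}
A sheaf on a finite scheme $X$ is an $\O(X)$-module $S$. Its fiber at
$x\in X(k)$ is $S(x):=S/\m_xS$. The algebra $\O(X)$ is the product of the local
algebras $\O_{X,x}$, and their maximal ideals are nilpotent. This has the
following familiar consequences.
\begin{enumerate}
\item[(N1)] A map of sheaves that is surjective on all fibers is surjective. A
sheaf whose fibers all have dimension $n$ is generated by $n$ elements.
\item[(N2)] A projective $\O(X)$-module $S$ is isomorphic to
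$\bigoplus_x\O_{X,x}\ot S(x)$.
\item[(N3)] An ideal that vanishes at every closed point is nilpotent, and an
idempotent is determined by its values at the closed points.
\end{enumerate}

\subsection{Equivariant sheaves and comodules}\label{sec:equivariant}
Let $B$ be a finite group scheme and $\Psi\in Z^2(B,\Gm)$ a normalized cocycle.
The coalgebra $\O(B)_\Psi$ is $\O(B)$ with comultiplication
$f\mapsto\Psi\Delta(f)$, and $\Rep_k(B,\Psi)$ is its category of right
comodules. Let $\mu:X\times B\to X$, $(x,b)\mapsto x\cdot b$, be a right action.

\begin{definition}[{\cite[Definition 2.2]{GS1}}]\label{def:equivariant}
An object of $\Coh^{(B,\Psi)}(X)$ is a sheaf $S$ on $X$ with an isomorphism
$\theta:p_1^*S\to\mu^*S$ on $X\times B$, written $\theta_b(x)$ at the point
$(x,b)$, such that
\begin{equation}\label{eq:theta}
\theta_b(x\cdot a)\,\theta_a(x)=\Psi(a,b)\,\theta_{ab}(x)
\end{equation}
on $X\times B\times B$. Morphisms are maps of sheaves compatible with $\theta$.
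\end{definition}

We will also use $t:=\theta^{-1}$. It satisfies
$$t_a(x)\,t_b(x\cdot a)=\Psi(a,b)^{-1}t_{ab}(x),\qquad t_1(x)=\id.$$
Conversely, any $t:\mu^*S\to p_1^*S$ with these two properties is invertible,
as one sees by taking $b=a^{-1}$. By the adjunction $(\mu^*,\mu_*)$, such a $t$
amounts to a linear map $\rho:S\to S\ot\O(B)$ with
\begin{equation}\label{eq:rho}
\begin{gathered}
\rho(fs)=\mu^\sharp(f)\rho(s)\qquad(f\in\O(X),\ s\in S),\\
(\rho\ot\id)\rho=\Psi^{-1}\cdot(\id\ot\Delta)\rho,\qquad
(\id\ot\varepsilon)\rho=\id.
\end{gathered}
\end{equation}
Thus an equivariant sheaf is an $\O(X)$-module with a compatible coaction of
$\O(B)_{\Psi^{-1}}$. In particular $\Coh^{(B,\Psi)}(X)$ is abelian, with kernels
and cokernels computed in vector spaces.

\begin{remark}
The inverse in \eqref{eq:rho} is the source of the inverse in
$\Rep_k(L^g,\xi_g^{-1})$. It is absent from \cite[Proposition 2.7]{GS1}. A
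reader who prefers to define equivariance by $\O(B)_\Psi$-coactions should apply
our results to $\Psi^{-1}$.
\end{remark}

\begin{lemma}\label{lem:enough}
The category $\Coh^{(B,\Psi)}(X)$ has enough projectives, and its projective
objects are projective $\O(X)$-modules.
\end{lemma}

\begin{proof}
For $W\in\Rep_k(B,\Psi^{-1})$, the free module $\O(X)\ot W$ with the coaction
$f\ot w\mapsto f_0\ot w_0\ot f_1w_1$, where $\mu^\sharp(f)=f_0\ot f_1$,
satisfies \eqref{eq:rho}. Morphisms from it to an object $S$ are the same as
comodule maps $W\to S$, so it is projective whenever $W$ is. Comodules over a
finite dimensional coalgebra are modules over the dual algebra, so some
projective comodule $W$ maps onto $S$. Then $\O(X)\ot W\to S$ is surjective, and
it splits if $S$ is projective.
\end{proof}

Since all objects have finite length, it follows that each simple object has a
projective cover. Recall that this is a projective object that maps onto the
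simple one and has a unique maximal subobject. It is unique up to isomorphism,
and is a direct summand of every projective that maps onto the simple object.

\section{Equivariant sheaves on orbits}\label{sec:orbits}
In this section $X$, $B$, $\Psi$ are as in \S\ref{sec:equivariant},
$\M:=\Coh^{(B,\Psi)}(X)$, and $g\in X(k)$ is a fixed closed point.

\subsection{Orbits and supports}\label{sec:supports}
The orbit map $o:B\to X$, $b\mapsto g\cdot b$, satisfies
\begin{equation}\label{eq:orbit}
(o^\sharp\ot\id)\mu^\sharp=\Delta\,o^\sharp.
\end{equation}
The orbit of $g$ is the closed subscheme $Z\subset X$ with ideal
$I:=\Ker(o^\sharp)$, and we regard $\O(Z)$ as a subalgebra of $\O(B)$. Replacing
$g$ by a point of $g\cdot B(k)$ composes $o$ with a translation of $B$, so it
does not change $Z$.

Let $\M_Z\subset\M$ be the full subcategory of objects killed by $I$. It is
closed under subobjects and quotients. Let $\overline{\M_Z}$ consist of the
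objects with all composition factors in $\M_Z$. Let $e=e_Z\in\O(X)$ be the
idempotent equal to $1$ on $g\cdot B(k)$ and to $0$ at the other closed points.

\begin{lemma}\label{lem:support}
Let $S\in\M$.
\begin{enumerate}
\item We have $1-e\in I$ and $Z(k)=g\cdot B(k)$, and $eI$ is nilpotent.
\item Both $eS$ and $IS$ are subobjects of $S$.
\item We have $S\in\overline{\M_Z}$ if and only if $eS=S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (N3), $o^\sharp(e)=1$, so $1-e\in I$. As $I$ vanishes on $g\cdot B(k)$,
we get $Z(k)=g\cdot B(k)$, and $eI$ vanishes at every closed point.

(2) We have $\mu^\sharp(e)=e\ot1$ by (N3), and $\mu^\sharp(I)\subset I\ot\O(B)$
by \eqref{eq:orbit}.

(3) If $eS=S$, the filtration by the subobjects $I^nS$ reaches $0$, and its
quotients lie in $\M_Z$. Conversely, the exact functor $S\mapsto(1-e)S$ vanishes
on $\M_Z$, hence on $\overline{\M_Z}$.
\end{proof}

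The next lemma is the key step.

\begin{lemma}\label{lem:free}
Let $S\in\M$ and $n:=\dim S(g)$.
\begin{enumerate}
\item We have $\dim S(z)=n$ for every $z\in Z(k)$.
\item If $S\in\M_Z$, then $S$ is a free $\O(Z)$-module of rank $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $b\in B(k)$, the map $\theta_b(g):S(g)\to S(g\cdot b)$ is bijective.

(2) By (1) and (N1), $S$ has $n$ generators $s_1,\dots,s_n$ over $\O(Z)$. They
give a surjection
$$\O(B)^n\to S\ot_{\O(Z)}\O(B),\qquad(f_i)\mapsto\textstyle\sum_is_i\ot f_i.$$
The restriction of $\theta$ to $\{g\}\times B$ identifies the target with
$S(g)\ot\O(B)$. So source and target have the same dimension, and the map is
injective. Since $\O(Z)\subset\O(B)$, a relation $\sum_if_is_i=0$ with
$f_i\in\O(Z)$ forces all $f_i=0$.
\end{proof}

\subsection{The first equivalence}\label{sec:first}
Let $L:=o^{-1}(g)\subset B$ be the stabilizer of $g$, let $\xi:=\Psi|_L$, and
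let $C:=\O(L)_{\xi^{-1}}$. Denote by $E$ the space $\O(B)$, with $\O(X)$ acting
through $o^\sharp$ and with coaction $\rho_E:=\Psi^{-1}\Delta$. By
\eqref{eq:orbit}, $E\in\M_Z$. By the definition of $L$,
$$E(g)=\O(B)/\m_g\O(B)=C.$$
For a vector space $V$, we view $V\ot E\in\M_Z$ as a sum of copies of $E$.

For $S\in\M$, let $q:S\to S(g)$ be the projection, and define
$$u_S:=(q\ot\id)\rho:S\to S(g)\ot E.$$
Applying $q$ to the first tensor factor in \eqref{eq:rho} shows that $u_S$ is a
morphism in $\M$. It is natural in $S$. Let
$$r_S:S(g)\to S(g)\ot C$$
be the map it induces on fibers at $g$. Note that $r_E=\xi^{-1}\Delta$ is the
comultiplication of $C$. Naturality of $u$, applied to the morphism $u_S$
itself, gives
\begin{equation}\label{eq:natural}
(r_S\ot\id)u_S=(\id\ot u_E)u_S.
\end{equation}
On fibers, this says that $r_S$ is coassociative. It is counital because $\rho$
is. So we have a functor
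$$\Res:\M\to\Rep_k(L,\xi^{-1}),\qquad S\mapsto(S(g),r_S).$$
In the other direction, for $(V,r)\in\Rep_k(L,\xi^{-1})$ set
\begin{equation}\label{eq:ind}
\Ind(V):=\Ker\bigl(r\ot\id-\id\ot u_E:V\ot E\to(V\ot C)\ot E\bigr).
\end{equation}
This is the kernel of a morphism in $\M_Z$, so it lies in $\M_Z$. As a space it
is the cotensor product of $V$ and $\O(B)$ over $C$. (In \cite{GS1} both
coactions are moved to the other side, and the same space is written
$\O(B)\ot^{\O(L)_\xi}V$.)

\begin{theorem}\label{thm:first}
The functors $\Ind$ and $\Res$ are mutually inverse equivalences between
$\Rep_k(L,\xi^{-1})$ and $\M_Z$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:free}(2), short exact sequences in $\M_Z$ split over $\O(Z)$,
and nonzero objects of $\M_Z$ have a nonzero fiber at $g$. Hence on $\M_Z$ the
functor $\Res$ is exact and reflects isomorphisms.

Applying it to \eqref{eq:ind}, we get
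$$\Res(\Ind(V))=\Ker\bigl(r\ot\id-\id\ot r_E:V\ot C\to V\ot C\ot C\bigr).$$
This kernel contains $r(V)$ by coassociativity. If $w$ lies in it, then applying
$\id\ot\id\ot\varepsilon$ gives $w=r((\id\ot\varepsilon)w)$. So the injective
comodule map $r$ is a natural isomorphism $V\to\Res(\Ind(V))$.

For $S\in\M_Z$, equation \eqref{eq:natural} says that $u_S$ maps $S$ into
$\Ind(\Res(S))$. On fibers at $g$ this morphism is the isomorphism $r_S$ just
found. Hence it is an isomorphism.
\end{proof}

\begin{remark}
For $\Psi=1$ and $S=\O(Z)$, the theorem says that $\O(Z)$ is the algebra of left
$L$-invariant functions on $B$. So the isomorphism $Z\cong L\backslash B$ is a
consequence of the proof and not an input.
\end{remark}

\subsection{The second equivalence}\label{sec:second}
For each $z\in Z(k)$ choose $b_z\in B(k)$ with $g\cdot b_z=z$. The map
$E\to\O(Z(k))$, $f\mapsto(f(b_z))_z$, is $\O(Z)$-linear. Since $E$ is free by
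Lemma \ref{lem:free}(2), it lifts along $\O(Z)\twoheadrightarrow\O(Z(k))$ to an
$\O(Z)$-linear map
$$\alpha:E\to\O(Z),\qquad\alpha(f)(z)=f(b_z)\quad(z\in Z(k)).$$

\begin{theorem}\label{thm:second}
For every $V\in\Rep_k(L,\xi^{-1})$, the map
$$\alpha_V:\Ind(V)\to\O(Z)\ot V,\qquad
\textstyle\sum_iv_i\ot f_i\mapsto\sum_i\alpha(f_i)\ot v_i,$$
is an isomorphism of $\O(Z)$-modules, natural in $V$. Consequently, with
$\rho_V:=(\alpha_V\ot\id)(\id\ot\rho_E)\alpha_V^{-1}$, the functor
$${\rm F}:\Rep_k(L,\xi^{-1})\to\M_Z,\qquad V\mapsto(\O(Z)\ot V,\rho_V),$$
is an equivalence isomorphic to $\Ind$.
\end{theorem}

\begin{proof}
Linearity and naturality are clear. By Theorem \ref{thm:first}, it remains to
show that $(\id\ot\alpha)u_S:S\to S(g)\ot\O(Z)$ is bijective for $S\in\M_Z$. On
fibers at $z\in Z(k)$, this map sends the class of $s$ to the value of $\rho(s)$
at $(g,b_z)$. In other words, it is the isomorphism
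$t_{b_z}(g):S(z)\to S(g)$. So the map is surjective by (N1), and its source and
target have the same dimension by Lemma \ref{lem:free}(2).
\end{proof}

\section{Module categories over \texorpdfstring{$\C(G,H,\psi)$}{C(G,H,psi)}}
\label{sec:modcat}

\subsection{Double cosets}
We return to the category $\M$ of the introduction. Thus $X=G$, $B=H\times K$
and $\Psi=\psi^{-1}\times\eta$, and the orbit of $g\in G(k)$ is the double coset
$Z=HgK$. The equation $a^{-1}gb=g$ means that $b=g^{-1}ag$. Hence
$\ell\mapsto(\ell,g^{-1}\ell g)$ identifies $L^g$ with the stabilizer of $g$,
and the cocycle $\xi_g$ of \eqref{eq:xi} with the restriction of $\Psi$.

By (N3), an idempotent of $\O(G)$ lies in $\O(Y)=\O(G)^B$ exactly when it is
constant on each $B(k)$-orbit in $G(k)$. So the $e_Z$ are the primitive
idempotents of $\O(Y)$, which identifies $Y(k)$ with the set of double cosets.
For each $Z\in Y(k)$ fix an arbitrary representative $g\in Z(k)$. Write
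$\mathbf{Ind}_Z$, $\mathbf{F}_Z$ and $\Res_Z$ for the corresponding functors of
\S\ref{sec:orbits}.

\subsection{The simple objects}

\begin{theorem}\label{thm:simples}
The category $\M$ has the following properties.
\begin{enumerate}
\item For every $Z\in Y(k)$, the functor
$\mathbf{Ind}_Z:\Rep_k(L^g,\xi_g^{-1})\to\M_Z$ is an equivalence of abelian
categories.
\item The rule $(Z,V)\mapsto\mathbf{Ind}_Z(V)$, where $Z\in Y(k)$ and $V$ runs
over the isomorphism classes of simples of $\Rep_k(L^g,\xi_g^{-1})$, is a
bijection onto the isomorphism classes of simples of $\M$.
\item As an abelian category, $\M=\bigoplus_{Z\in Y(k)}\overline{\M_Z}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem \ref{thm:first}. The $e_Z$ are orthogonal idempotents with
sum $1$, so every object is functorially the sum $S=\bigoplus_Ze_ZS$, and (3)
follows from Lemma \ref{lem:support}. By (3), a simple object lies in exactly one
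$\overline{\M_Z}$, hence in exactly one $\M_Z$. Since $\M_Z$ is closed under
subobjects, its objects are simple in $\M_Z$ if and only if they are simple in
$\M$. So (2) follows from (1).
\end{proof}

\subsection{Projective covers}
The connected component of $z\in G(k)$ is $G^\circ z$. Thus, if $\O(G)$ acts
through the multiplication map $G^\circ\times Z(k)\to G$ (the diagonal action of
\cite{GS1}), then
\begin{equation}\label{eq:components}
\O(G^\circ)\ot\O(Z(k))\cong\bigoplus_{z\in Z(k)}\O_{G,z}.
\end{equation}

\begin{theorem}\label{thm:projectives}
Let $Z\in Y(k)$.
\begin{enumerate}
\item The functor $\mathbf{F}_Z:\Rep_k(L^g,\xi_g^{-1})\to\M_Z$,
$V\mapsto(\O(Z)\ot V,\rho_V)$, is an equivalence of abelian categories,
isomorphic to $\mathbf{Ind}_Z$.
\item Let $V\in\Rep_k(L^g,\xi_g^{-1})$ be simple with projective cover $P(V)$,
and let $P$ be the projective cover of $\mathbf{F}_Z(V)$ in $\M$. Then
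$\Res_Z(P)\cong P(V)$, and as an $\O(G)$-module
$$P\cong\O(G^\circ)\ot\O(Z(k))\ot P(V).$$
\item Any $T\in\M$ with the two properties in (2) is isomorphic to $P$ in $\M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) This is Theorem \ref{thm:second}.

(2) Let $I$ be the ideal of $Z$. Since $\Hom_\M(P/IP,-)=\Hom_\M(P,-)$ on $\M_Z$,
the object $P/IP$ is projective in $\M_Z$ and maps onto $\mathbf{F}_Z(V)$. As a
nonzero quotient of $P$, it has a unique maximal subobject. So it is the
projective cover of $\mathbf{F}_Z(V)$ in $\M_Z$. Since $I\subset\m_g$, Theorem
\ref{thm:first} gives
$$\Res_Z(P)=\Res_Z(P/IP)\cong P(V).$$
By Lemma \ref{lem:free}(1), the fibers of $P$ over $Z(k)$ all have dimension
$\dim P(V)$. The other fibers vanish, because $P$ is indecomposable and so
$P=e_ZP$. By Lemma \ref{lem:enough}, $P$ is a projective $\O(G)$-module. The
formula now follows from (N2) and \eqref{eq:components}.

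(3) We have $\Res_Z(T/IT)\cong P(V)$, so $T/IT\cong P/IP$ by Theorem
\ref{thm:first}. Lift the resulting surjection $P\to T/IT$ to a morphism
$P\to T$. Since $T=e_ZT$, its cokernel $N$ satisfies $N=e_ZIN$, so $N=0$ by
Lemma \ref{lem:support}(1). As $\dim P=\dim T$, the morphism is an isomorphism.
\end{proof}

\begin{remark}
Parts (2) and (3) determine the coaction of $P$ up to isomorphism. To write it
down, take a projective comodule $W$ mapping onto $\mathbf{F}_Z(V)$, as in the
proof of Lemma \ref{lem:enough}. Then $P$ is any indecomposable summand of
$\O(G)\ot W$ on which the map to $\mathbf{F}_Z(V)$ is nonzero, and its coaction
is the restriction of $f\ot w\mapsto f_0\ot w_0\ot f_1w_1$.
\end{remark}

\begin{example}\label{ex:formula}
The map $R^g_V$ of \cite[Theorem 5.5(2)]{GS1} is defined in three steps: include
$\O(Z(k))$ in $\O(Z)$, apply the coaction of $\mathbf{F}_Z(P(V))$, and restrict
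back to $Z(k)$. The factor $\O(G^\circ)$ is left untouched. Let $H=G$ be
connected and nontrivial, $K=1$ and $\psi=1$. Then $Z=G$, $L^g=1$ and $V=k$, and
this recipe gives the map $f\mapsto f\ot1$ on $\O(G)$. But if $\rho(1)=1\ot1$,
then \eqref{eq:rho} forces $\rho=\mu^\sharp$, and $G$ acts nontrivially on
itself. So $R^g_V$ is not an equivariant structure here. The projective cover is
$(\O(G),\mu^\sharp)$, by Theorem \ref{thm:projectives}(3). \qed
\end{example}

\section{The case of a nontrivial associator}\label{sec:omega}
In the presence of an associator $\omega\in Z^3(G,\Gm)$, the categories studied
in \cite[\S2]{GS2} are again given by Definition \ref{def:equivariant}, for the
same action of $B=H\times K$ on $G$. The difference is that the multiplier in
\eqref{eq:theta} depends on $x$. It is an invertible function $\Psi(x;a,b)$ on
$G\times B\times B$, equal to $1$ if $a=1$ or $b=1$, such that
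\begin{equation}\label{eq:groupoid}
\Psi(x;a,b)\,\Psi(x;ab,c)=\Psi(x\cdot a;b,c)\,\Psi(x;a,bc).
\end{equation}

\begin{theorem}
Theorems \ref{thm:simples} and \ref{thm:projectives} hold for every such $\Psi$,
with $\xi_g$ the restriction of $\Psi(g;-,-)$ to the stabilizer $L^g$.
\end{theorem}

\begin{proof}
By \eqref{eq:groupoid}, $\xi_g$ is a cocycle. Objects of $\M$ are still
described by \eqref{eq:rho}, with the first variable of $\Psi$ acting on $S$. We
used that $\Psi$ is independent of $x$ only to construct $E$ and to prove Lemma
\ref{lem:enough}.

For a sheaf $N$ on $G$, let $\widehat N:=N\ot\O(B)$, with $\O(G)$ acting through
$\mu^\sharp$. Give it the coaction $\Psi^{-1}\cdot(\id\ot\Delta)$, where the
first variable of $\Psi$ acts on $N$. By \eqref{eq:groupoid},
$\widehat N\in\M$. By \eqref{eq:rho}, we have a natural bijection
\begin{equation}\label{eq:adjunction}
\Hom_{\O(G)}(S,N)\xrightarrow{\cong}\Hom_\M(S,\widehat N),\qquad
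\phi\mapsto(\phi\ot\id)\rho,
\end{equation}
whose inverse is composition with $\id\ot\varepsilon$.

Take $E:=\widehat N$ for $N=\O(G)/\m_g$, so that
$\rho_E=\Psi(g;-,-)^{-1}\Delta$. Then $u_S$ is the morphism corresponding to
$q:S\to S(g)$ under \eqref{eq:adjunction}, and \S\ref{sec:orbits} applies
unchanged.

Next take $N=\O(G)^*$. Then $\Hom_\M(S,\widehat N)=S^*$, so $\widehat N$ is a
projective generator of $\M^{\rm op}$. Hence $\M^{\rm op}$, and by duality $\M$,
is equivalent to the category of modules over a finite dimensional algebra
\cite[\S1.8]{EGNO}. So $\M$ has enough projectives. If $P\in\M$ is projective,
then $\Hom_{\O(G)}(P,-)$ is exact by \eqref{eq:adjunction}, because
$N\mapsto\widehat N$ is exact. This proves Lemma \ref{lem:enough}, and the
proofs in \S\ref{sec:modcat} apply unchanged.
\end{proof}

\end{document}
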